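\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\la{\langle}\def\ra{\rangle}\def\les{\lesssim}\def\nb{\nabla}\def\pr{\partial}
\def\eps{\epsilon}\def\vk{\varkappa}\def\om{\omega}\def\ap{{\rm ap}}
\def\R{\mathbb R}\def\T{\mathbb T}
\def\cY{\mathcal Y}\def\cZ{\mathcal Z}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cI{\mathcal I}
\def\lo{{\rm lo}}\def\hi{{\rm hi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}
\title[Landau damping far from the Maxwellian]{Landau damping and stability threshold far from the Maxwellian for the Vlasov-Poisson equation with nonlinear Fokker-Planck collisions}
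\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Landau damping and enhanced dissipation for the Vlasov-Poisson equation with nonlinear Fokker-Planck collisions of frequency $\nu\ll1$, near homogeneous states that may be far from Maxwellian. For Gevrey-$\frac1s$ data with $0\le s\le\frac13$, only the nonzero spatial modes must be small in terms of $\nu$, at the endpoint size $\nu^{\frac{1-3s}{3-3s}}$. In one dimension, polynomial decay in velocity suffices. The background must be Penrose stable initially. It may become unstable as it relaxes, provided the time integral of its leading Landau rate stays negative. If this integral becomes positive along a simple leading root, perturbations of size $e^{-c/\nu}$ create an electric field of order one. This happens for some Penrose stable states in every dimension.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
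{\small\tableofcontents}

\section{Introduction}
Let $n\ge1$ and $0<\nu\ll1$. We study the Vlasov-Poisson-Fokker-Planck system on $\T^n_x\times\R^n_v$,
\begin{equation}\label{VPFP}
\begin{cases}
\pr_tF+v\cdot\nb_xF+E\cdot\nb_vF=\nu\varrho\big(\vartheta\Delta_vF+\nb_v\cdot((v-u)F)\big),\\
E=-\nb_x(-\Delta_x)^{-1}(\varrho-1),\qquad F|_{t=0}=F_{\rm in},\\
\big(\varrho,\ \varrho u,\ \varrho|u|^2+n\varrho\vartheta\big)=\int(1,v,|v|^2)F\,dv .
\end{cases}
\end{equation}
The torus has period $2\pi$ and is given total measure one. We write $P_0$ for the average in $x$ and $P_{\ne}=1-P_0$. Mass, momentum and energy are conserved. As in \cite{BZZ}, we normalize them by
\begin{equation}\label{norm}
\iint F_{\rm in}=1,\qquad \iint vF_{\rm in}=0,\qquad \iint|v|^2F_{\rm in}+\|E(0)\|_{L^2}^2=n,
\end{equation}
so that the equilibrium is $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$. The macroscopic fluctuations are
\[
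U=(\rho,j,q):=(\varrho-1,\ \varrho u,\ \varrho\vartheta-1).
\]

For $\nu=0$, {\bf Landau damping} holds near every smooth enough homogeneous state that satisfies the Penrose condition \cite{Pen}. This was proved by Mouhot and Villani \cite{MV}, extended to Gevrey-$\frac1s$ data with $s>\frac13$ in \cite{BMM,GNR}, and to $s=\frac13$ in \cite{IPWW}. The regularity is spent on chains of {\bf plasma echoes}.

For $\nu>0$, {\bf enhanced dissipation} ends these chains at time $\nu^{-1/3}$, so smallness can replace regularity. Bedrossian \cite{Bed} proved that $\mu$ is stable for \eqref{VPFP} under Sobolev perturbations of size $\nu^{1/3}$. Bedrossian, Zhao and Zi \cite[Theorem 1.1]{BZZ} treated Gevrey-$\frac1s$ perturbations of $\mu$ with weight $e^{2\nu|v|^2}$ and size $\nu^{\gamma(s_{\rm k})}$, where $s>s_{\rm k}$, $s_{\rm k}\in[0,\frac13]$ and
\[
\gamma(s)=\frac{1-3s}{3-3s}.
\]
For the linear Fokker-Planck operator, Luo \cite{Luo} reached $s=s_{\rm k}$. The Landau operator is treated in \cite{CLN,BZZ2}, and rough data in \cite{ZZ1}. Growth caused by echoes for larger data is exhibited in \cite{Luo2,ZZ2}.

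These collisional results all start near a Maxwellian. However, thermalization takes a time $\nu^{-1}$, far longer than Landau damping or enhanced dissipation, so a weakly collisional plasma need not be close to one. We ask which of the states covered by the collisionless theory remain stable for small $\nu>0$.

\subsection{Main results}
A \emph{profile} is a probability density $f_*(v)$ with mean zero, $\int|v|^2f_*=n$ and $|\hat f_*(\xi)|\le C\la\xi\ra^{-4}$. With $L=\Delta_v+\nb_v\cdot(v\,\cdot)$, it generates the homogeneous solution $f(\nu t)$ of \eqref{VPFP}, where
\begin{equation}\label{flow}
f(\tau)=e^{\tau L}f_*,\qquad \hat f(\tau,\xi)=\hat f_*(e^{-\tau}\xi)\,e^{-(1-e^{-2\tau})|\xi|^2/2},\qquad f(\infty)=\mu .
\end{equation}
For $k\in\mathbb Z^n\setminus\{0\}$, the dispersion function and the leading Landau rate are
\[
D_k(\tau,z)=1+\int_0^\infty e^{-zr}\,r\hat f(\tau,kr)\,dr,\qquad
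\Lambda(\tau)=\sup\{\operatorname{Re}z:\ D_k(\tau,z)=0\text{ for some }k\ne0\}.
\]
For $\tau>0$, $D_k$ is entire in $z$ and $\Lambda(\tau)\in[-\infty,\infty)$. We call $f_*$ \emph{admissible} if
\begin{align}
&D_k(0,z)\ne0\quad\text{for all }k\ne0\text{ and }\operatorname{Re}z\ge0,\tag{P}\label{P}\\
&\int_0^\tau\Lambda(\tau')\,d\tau'<0\quad\text{for all }\tau>0.\tag{IP}\label{IP}
\end{align}
Thus \eqref{P} is the Penrose condition at the initial time, and \eqref{IP} is an integrated version of it. We measure the data by
\begin{equation}\label{G}
\|g\|_{\cG}^2=\sum_{|\alpha|\le n+9}\big\|\la\nb_{x,v}\ra^{\sigma+4}e^{\lambda\la\nb_{x,v}\ra^s}\big(v^\alpha e^{2\nu|v|^2}g\big)\big\|_{L^2}^2 .
\end{equation}

\begin{thm}\label{T1}
Let $0\le s\le\frac13$, $\lambda>0$, $\sigma\ge2n+10$ and $M\ge1$, and let $f_*$ be admissible. There are $\eps_0,\nu_0,\delta,C>0$ with the following property. If $0<\nu\le\nu_0$ and $F_{\rm in}$ satisfies \eqref{norm} and
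\[
\|P_0F_{\rm in}\|_{\cG}\le M,\qquad \|P_0F_{\rm in}-f_*\|_{L^1}\le\eps_0,\qquad
\eps:=\|P_{\ne}F_{\rm in}\|_{\cG}\le\eps_0\nu^{\gamma(s)},
\]
then \eqref{VPFP} has a global solution satisfying, for all $t\ge0$:

\noindent(1) Enhanced dissipation:
\begin{equation}\label{ED}
\|P_{\ne}F(t)\|_{L^2}\le C\eps\,e^{-\delta\nu^{1/3}t}.
\end{equation}
(2) Relaxation of the average:
\begin{equation}\label{ZM}
\|P_0F(t)-e^{\nu tL}P_0F_{\rm in}\|_{L^2}\le C\eps\,e^{-\nu t}.
\end{equation}
(3) Landau damping:
\begin{equation}\label{LD}
\|U(t)\|_{L^\infty}\le C\eps\,\la t\ra^{-\sigma}e^{-\delta\nu^{1/3}t}.
\end{equation}
If $n=1$, the same is true with the factor $e^{2\nu|v|^2}$ removed from \eqref{G}.
\end{thm}

\begin{rem}
The case $f_*=\mu$ contains \cite[Theorem 1.1]{BZZ}. Indeed, the norm used there controls \eqref{G} with index $\min(s,\frac13)$, a smaller $\lambda$ and any $\sigma$. (To compare the weights, note that for $|\alpha|<p$ the Fourier transform of $v^\alpha\la v\ra^{-p}$ is integrable against $e^{|\xi|/2}$.) The decay of $P_0F-\mu$ follows from \eqref{ZM} and from
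\begin{equation}\label{gap}
\|e^{\tau L}\phi\|_{L^2}\le Ce^{-\tau}\|\la v\ra^{n+3}\phi\|_{L^2}\qquad\text{if }\textstyle\int\phi=0,
\end{equation}
which is a consequence of \eqref{flow}. Even for $\mu$, we gain the endpoint $s=s_{\rm k}$, drop the $\nu$-dependent smallness of the zero mode, and drop the Gaussian weight when $n=1$.
\end{rem}

\begin{rem}\label{R:Pen}
If every $f(\tau)$ is Penrose stable, then $f_*$ is admissible; see the proof of Lemma \ref{L:beta}. We recall Penrose's criterion \cite{Pen,MV}. Let $\phi$ be the marginal of the state in the direction $k$. At a critical point $w$ of $\phi$, set
\[
\mathcal P(w)=\int\frac{\phi(v)-\phi(w)}{(v-w)^2}\,dv .
\]
If $\mathcal P(w)<|k|^2$ at all critical points, then $D_k\ne0$ for $\operatorname{Re}z\ge0$. The imaginary zeros of $D_k$ are the points $-i|k|w$ with $\phi'(w)=0$ and $\mathcal P(w)=|k|^2$.

Since $\mathcal P<0$ at a global maximum, the following profiles are admissible: positive log-concave ones, positive radial ones for $n\ge3$, and even ones with $vf_*'<0$ for $v\neq0$ when $n=1$. Each class is preserved by \eqref{flow}. For $n=1$, the theorem therefore covers the kappa distributions $c(1+c'v^2)^{-\kappa}$ with $\kappa\ge6$.
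\end{rem}

\begin{rem}\label{R:dual}
We prove more. For $0<\vk\le1$ let
\[
R(y)=\min\big\{(\vk y)^{1/3},\ (\vk\nu^{-1/3})^{1/2}\big\}.
\]
With the Gaussian weight kept, the theorem holds uniformly in $\vk$ when $e^{\lambda\la\nb\ra^s}$ is replaced by $e^{R(\la\nb\ra)}$ and $\nu^{\gamma(s)}$ by $\vk$. Spaces of this form, with exponents $1/L>1/3$, were proposed in the introduction of \cite{BZZ}. This is the limiting case $L=3$.
\end{rem}

One would like to assume only \eqref{P}, as in the collisionless theory. The next two theorems show that this is impossible. A profile is of \emph{Gaussian type} if it is entire and $|f_*(v+iw)|\le Ce^{-c|v|^2+C|w|^2}$. Then $\hat f_*$ obeys a bound of the same form, and $\Lambda(0)$ is also defined.

\begin{thm}\label{T2}
Let $f_*$ be a profile of Gaussian type.

\noindent(i) If the conclusion of Theorem \ref{T1} holds for $f_*$ and all $M$, then \eqref{P} holds.

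\noindent(ii) Suppose there are $k_*\ne0$ and a continuous $z_*:[0,\tau_1]\to\mathbb C$ such that $z_*(\tau)$ is a simple zero of $D_{k_*}(\tau,\cdot)$, has real part $\Lambda(\tau)$, and is the only zero of $D_{k_*}(\tau,\cdot)$ with this real part. If $\int_0^{\tau_1}\Lambda>0$, then there are $c>0$ and $\tau_*\in(0,\tau_1]$ such that, for all small $\nu$, some $F_{\rm in}\ge0$ obeying \eqref{norm} satisfies
\[
\|F_{\rm in}-f_*\|_{\cG}\le e^{-c/\nu},\qquad \|E(\tau_*/\nu)\|_{L^2}\ge c .
\]
\end{thm}

\begin{thm}\label{T3}
In every dimension there are profiles, given by finite Gaussian mixtures,

\noindent(a) that satisfy \eqref{P} and all the assumptions of Theorem \ref{T2}(ii);

\noindent(b) that are admissible although $\Lambda(\tau)>0$ for some $\tau$.
\end{thm}

Thus a state that is nonlinearly stable for $\nu=0$ may have no polynomial stability threshold for $\nu>0$. On the other hand, a background may be linearly unstable for a time of order $\nu^{-1}$ and still satisfy Theorem \ref{T1}.

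\subsection{Main ideas}
\subsubsection{The multiplier}
We use the characteristics of \cite{Bed} and the decreasing Gaussian weight of \cite{BZZ}. Our multiplier adapts that of \cite{IPWW} to $R$. The moments are estimated mode by mode in $L^\infty_t$, as in \cite{GNR,ZZ2}, and only their norm carries the factor $e^{\nu^{1/3}t}$. Enhanced dissipation of $F$ is then read from Duhamel's formula at lower regularity. No hypocoercive energy is needed.

\subsubsection{The collisional time scale}
At time $t_0=\tau_0/\nu$ the nonzero modes have size $e^{-c\nu^{-2/3}}$. This is too large to survive an unstable period, which amplifies by $e^{c/\nu}$. We restart at $t_0$ around $P_0F(t_0)$ and follow the rate $\Lambda$ itself. Doing so costs $e^{C\nu^{-1/2}}$ in the nonlinear terms, which we can afford because $\frac12<\frac23$. Conditions like \eqref{IP} are familiar from delayed loss of stability for ODEs \cite{Nei}. That dissipation can make a stable background spectrally unstable was shown for shear flows by Li and Zhao \cite{LZ}.

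\subsubsection{Velocity localization}
The Gaussian weight is needed only for the term $\nu\rho\nb_v\cdot(vF)$. For $n=1$ we have $\rho v-j=(\pr_t+v\pr_x)E$, and the shift $v\mapsto v+\nu E$ removes this term.

\subsubsection{Further discussion}
Under the root assumption of Theorem \ref{T2}(ii), condition \eqref{IP} is sharp except for the case of equality. We do not claim that it is necessary when different roots lead at different times. We also do not address the optimality of $\gamma(s)$, or the removal of the Gaussian weight for $n\ge2$.

Throughout, $\nu$ is small. Unless stated otherwise, constants do not depend on $\nu,\vk,\eps,t$. We use $\hat g(k,\xi)=\iint ge^{-ik\cdot x-i\xi\cdot v}$ and write $|\hat g|_3=\sum_{|\alpha|\le3}|\pr_\xi^\alpha\hat g|$.

\section{The working system}
\subsection{Reformulation (I): the distribution function}
Let $\bar F(t,v)$ solve $\pr_t\bar F=\nu L\bar F$ for $t\ge t_1$. Then $g=F-\bar F$ solves
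\begin{equation}\label{eqg}
(\pr_t+v\cdot\nb_x-\nu L)g=\nb_v\cdot J,\qquad J=-EF+\nu\cC[F],\qquad \cC[F]=(\rho v-j+q\nb_v)F .
\end{equation}
Define
\[
r^\ap=\frac{1-e^{-\nu r}}\nu,\qquad \xi_r=e^{-\nu r}\xi+kr^\ap,\qquad
S_k(r,\xi)=\exp\Big(-\nu\int_0^r|\xi_{r'}|^2dr'\Big).
\]
In Fourier variables the operator in \eqref{eqg} is $\pr_t+(\nu\xi-k)\cdot\nb_\xi+\nu|\xi|^2$. Hence
\begin{equation}\label{Duh}
\hat g(t,k,\xi)=S_k(t-t_1,\xi)\,\hat g(t_1,k,\xi_{t-t_1})+\int_0^{t-t_1}S_k(r,\xi)\,i\xi_r\cdot\hat J(t-r,k,\xi_r)\,dr .
\end{equation}
By \eqref{S1} and Cauchy-Schwarz,
\begin{align}
|\hat g|_3(t,k,\xi)&\les S_k^{1/2}(t-t_1,\xi)\,|\hat g|_3(t_1,k,\xi_{t-t_1})+\Gamma,\label{D1}\\
\Gamma&:=\int_0^{t-t_1}S_k^{1/2}(r,\xi)\,(|\xi_r|+e^{-\nu r})\,|\hat J|_3(t-r,k,\xi_r)\,dr\notag\\
&\les\nu^{-1/2}\Big(\int_0^{t-t_1}S_k^{1/2}(r,\xi)\,|\hat J|_3^2(t-r,k,\xi_r)\,dr\Big)^{1/2}.\label{D2}
\end{align}

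\subsection{Reformulation (II): the moments}
The conservation laws give
\begin{equation}\label{UQ}
U=P_{\ne}\int\Big(1,v,\frac{|v|^2}n\Big)g\,dv+(0,0,Q),\qquad Q=-\frac1n\Big(\|E\|_{L^2}^2+\frac{|j|^2}{1+\rho}\Big).
\end{equation}
Apply $(1,i\nb_\xi,-\frac1n\Delta_\xi)$ to \eqref{Duh} at $\xi=0$, and split $F=\bar F+g$ in $J$. For $k\ne0$ we obtain
\begin{equation}\label{Vol}
\hat U_k-\cL_k\hat U_k=\cI_k+\cN_k+(0,0,\hat Q_k).
\end{equation}
Here $\cI_k$ comes from $g(t_1)$, the linear Volterra operator $\cL_k$ from $\bar F$, and $\cN_k$ from $g$. With $S_k(r)=S_k(r,0)$ and $\xi_r=kr^\ap$,
\begin{align}
|\cI_k(t)|&\les S_k^{1/2}(t-t_1)\,|\hat g|_3(t_1,k,\xi_{t-t_1}),\label{Ib}\\
|\cN_k(t)|&\les\sum_l\int_0^{t-t_1}S_k^{1/2}(r)\big(\la\xi_r\ra|\hat E_l|+\nu\la\xi_r\ra^2|\hat U_l|\big)(t-r)\,|\hat g|_3(t-r,k-l,\xi_r)\,dr.\label{Nb}
\end{align}
The term $\cL_k\hat U_k$ obeys \eqref{Nb} with $\bar F$ in place of $g$, so that $l=k$. Apart from the terms with a factor $\nu$, its first component is
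\[
-\int_0^{t-t_1}K_k(t,r)\hat\rho_k(t-r)\,dr,\qquad K_k(t,r)=S_k(r)\,r^\ap\,\hat{\bar F}(t-r,kr^\ap).
\]

\subsection{The energy inequality}
Let $0<\om(t)\le1$ be continuous with $\int_0^\infty\om\le1$, and put $a(t)=\nu(2-\int_0^t\om)$. Except in Section \ref{S:inst}, $\om=(1+t)^{-2}$. For a multiplier $A(t,k,\xi)>0$ with $|\nb_\xi A|\les A$, set
\begin{equation}\label{Anorm}
\|\phi\|^2=\|\phi\|_{A,m}^2=\sum_{|\alpha|\le m}\|A\phi_\alpha\|_{L^2}^2,\qquad \phi_\alpha=v^\alpha e^{a|v|^2}\phi .
\end{equation}
Let $(\cdot,\cdot)$ be the associated real inner product, and let $\dot A=(\pr_t+(\nu\xi-k)\cdot\nb_\xi)A$.

\begin{lem}\label{L:en}
If $(\pr_t+v\cdot\nb_x-\nu L)g=\nu\nb_v\cdot\cC+\mathcal F$, then
\[
\frac d{dt}\|g\|^2+\nu\|\nb_vg\|^2+\nu\om\|vg\|^2\le2\sum_\alpha\la\dot Ag_\alpha,Ag_\alpha\ra_{L^2}+C\nu\big(\|g\|^2+\|\cC\|^2\big)+2(\mathcal F,g).
\]
If we take $a\equiv0$ instead, this holds without the term $\nu\om\|vg\|^2$.
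\end{lem}

\begin{proof}
Integration by parts in $\xi$ gives $(v_i\phi,\psi)=(\phi,v_i\psi)+O(\|\phi\|\|\psi\|)$. Also
\begin{equation}\label{dalpha}
(\pr_{v_i}\phi)_\alpha=\pr_{v_i}\phi_\alpha-2av_i\phi_\alpha-\alpha_i\phi_{\alpha-e_i}.
\end{equation}
Together these yield
\[
(|v|^2g,g)\ge\tfrac12\|vg\|^2-C\|g\|^2,\qquad (\nb_v\cdot X,g)=-(X,\nb_vg)-4a(X,vg)+O(\|X\|\|g\|).
\]
With $X=\nb_vg+\cC$, the equation becomes
\[
(\pr_t+v\cdot\nb_x-\nu v\cdot\nb_v)g_\alpha=(\nu\nb_v\cdot X+\mathcal F)_\alpha-\nu(\om+2a)|v|^2g_\alpha+\nu(n-|\alpha|)g_\alpha .
\]
Test it against $A^2g_\alpha$ and sum over $\alpha$. The left side gives $\frac12\frac d{dt}\|g\|^2-\sum\la\dot Ag_\alpha,Ag_\alpha\ra+O(\nu)\|g\|^2$. On the right,
\[
(\nb_v\cdot X,g)\le-\tfrac12\|\nb_vg\|^2+C\big(\|\cC\|^2+\|g\|^2+a^2\|vg\|^2\big).
\]
The last term is absorbed by $2a(|v|^2g,g)$, because $a\le2\nu$.
\end{proof}

\begin{lem}\label{L:loc}
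Fix $p\ge n$ and $m\ge n+3$, and use the norm \eqref{Anorm} with $A=\la k,\xi\ra^p$. There is $c_0>0$ such that data of finite norm with \eqref{norm} and $\|U(0)\|_{H^n}^2\le c_0\om(0)$ generate a unique local solution with $F\in C_t$ and $vF,\nb_vF\in L^2_t$ in this norm. It continues past any finite time up to which $\|U\|_{H^n}^2\le c_0\om$.
\end{lem}

\begin{proof}
Fix $\nu$ and first take $A=\la k\ra^n$. Let
\[
\|F\|_{\mathcal X}=\sup_t\|F\|+\nu^{1/2}\big\|\,\|\nb_vF\|+\om^{1/2}\|vF\|\,\big\|_{L^2_t}.
\]
By Lemma \ref{L:en}, the linear problem with source $\nb_v\cdot J$ has $\mathcal X$ norm $\les\|F_{\rm in}\|+\nu^{-1/2}\|J\|_{L^2_t}$. Consider the ball of radius $r$ about the free solution, on an interval of length $T$. Since $H^n$ is an algebra, the map $F\mapsto\nu^{-1/2}J\in L^2_t$ has Lipschitz constant $\les c_0^{1/2}+r\om(0)^{-1/2}+o(1)$ there, as $T\to0$. This gives a contraction. By the tame estimate \eqref{prod}, the iterates are also bounded for $A=\la k,\xi\ra^p$.

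While $\|U\|_{H^n}^2\le c_0\om$, Lemma \ref{L:en} with $\cC=\nu^{-1}J$ and Gronwall's lemma bound $\|F\|_{\mathcal X}$ on finite intervals. With \eqref{prod} they then bound the higher norm. So $J\in L^2_t$ up to the final time, $F$ has a limit there, and we can restart.
\end{proof}

By \eqref{D1}, \eqref{D2} and \eqref{trace}, $\sup_t\la k\ra^p|\hat U_k|$ lies in $\ell^2_k$ on compact intervals of existence. The bootstrap quantities below are therefore finite and continuous in time.

\section{Proof of Theorem \ref{T1}}\label{S:proof}
We reduce the statement of Remark \ref{R:dual} to two propositions, which are proved in Sections \ref{S:dens}--\ref{S:late}. From now on $M$ and $\eps\le\eps_0\vk$ refer to the norm with $e^R$. This suffices, since
\[
R(y)\le(\vk y)^s(\vk\nu^{-1/3})^{\frac{1-3s}2}=y^s\big(\vk\nu^{-\gamma(s)}\big)^{\frac{1-s}2},
\]
and so
\begin{equation}\label{2R}
2R(y)\le\lambda y^s\qquad\text{for}\quad\vk=\min(1,\lambda/2)^3\nu^{\gamma(s)} .
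\end{equation}
The last assertion of the theorem is proved in Section \ref{S:1d}.

\subsection{The time weight}
\begin{lem}\label{L:beta}
The function $\Lambda:(0,\infty]\to[-\infty,\infty)$ is continuous. If $f_*$ is admissible, there are $\tau_0\in(0,\frac13)$, $\tau_\infty\ge1$, $c>0$ and $\beta\in C([0,\infty];\R)$ such that
\[
\beta=0\text{ on }[0,3\tau_0],\qquad \beta>\Lambda\text{ on }(0,\infty],\qquad \int_0^\tau\beta\le-c\tau{\bf 1}_{\tau\ge\tau_\infty}\ \text{ for all }\tau.
\]
\end{lem}

\begin{proof}
For $\tau$ away from $0$, both $\hat f$ and $\nb\hat f$ have uniform Gaussian decay. Hence $|D_k-1|\les\min(|k|^{-2},|z|^{-1})$ on each half plane $\operatorname{Re}z\ge-\ell$. The zeros there involve finitely many $k$ and a compact set of $z$. So a finite $\Lambda$ is attained, and Hurwitz's theorem gives continuity.

By \eqref{P} and the Riemann-Lebesgue lemma, $|D_k(0,z)|$ is bounded below for $k\ne0$ and $\operatorname{Re}z\ge0$. Since $|\hat f(\tau,\xi)|\les\la\xi\ra^{-4}$, dominated convergence extends this to small $\tau$. Also $\Lambda(\infty)<0$, because $\mu$ is Penrose stable. Thus $\Lambda<0$ on $(0,\tau']\cup[\tau'',\infty]$ for some $\tau'<\tau''$.

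Let $b_i=\max(\Lambda,-i)+1/i$. For large $i$ it is negative at $\tau'$ and on $[\tau'',\infty]$. Put $\beta_i=b_i$ on $[\tau',\infty]$ and $\beta_i=\chi_i\min(b_i,0)$ on $[0,\tau']$. Here $0\le\chi_i\uparrow1$ are continuous, vanish near $0$, and equal $1$ at $\tau'$. Then $\beta_i>\Lambda$ and $\beta_i\downarrow\Lambda$. By \eqref{IP}, monotone convergence and compactness, $\int_0^\tau\beta_i<0$ on $[\tau',\tau'']$ for some $i$. Take $\beta=\beta_i$.
\end{proof}

Set $t_0=\tau_0/\nu$ and $t_\infty=\tau_\infty/\nu$.

\subsection{The multiplier}
For $t\le t_0$ and $y\ge1$ define
\begin{gather*}
\Phi(t,y)=\frac12\Big(1+\frac1{1+t}\Big)\frac{R(y)}{\sqrt{1+tR(y)/y}},\\
\zeta_t(k,\xi)=(k,\ e^{-\nu t}\xi+kt^\ap),\qquad A_p(t,k,\xi)=\la\zeta_t\ra^pe^{\Phi(t,\la\zeta_t\ra)} .
\end{gather*}
The function $R^{-2}+t/(yR)$ is nonincreasing in $y$, and $(y/R)^2+ty/R$ is increasing. This gives the first of the following bounds, and differentiation in $t$ gives the others:
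\begin{equation}\label{Phi}
0\le y\pr_y\Phi\le\Phi\le y^{1/3},\qquad \frac\om2\Phi\le-\pr_t\Phi\le\frac{2\Phi}t,\qquad
-\pr_t\Phi\ge\frac{R^2}{4y}\Big(1+\frac{tR}y\Big)^{-3/2}.
\end{equation}
In particular $\Phi$ is subadditive in $y$. Also $\Phi(0,\cdot)=R$ and $\la\xi\ra\les\la t\ra\la\zeta_t\ra$. Since $\zeta_t$ is constant along characteristics, $\dot A_p=(\pr_t\Phi)A_p\le0$.

Let $m=n+7$. We write $\|\cdot\|_{p,m}=\|\cdot\|_{A_p,m}$ and
\[
|U|_p=\|A_p(t,k,0)\hat U_k\|_{\ell^2_k},\qquad [g]_{p,k}=\sup_\xi A_p|\hat g|_3(t,k,\xi).
\]
On $[0,t_0]$ we take $\bar F=e^{\nu tL}P_0F_{\rm in}$. Lemma \ref{L:en} gives
\begin{equation}\label{bg}
\|\bar F(t)\|_{\sigma+4,m+2}\les1 .
\end{equation}

\subsection{Bootstrap}
For $T\le t_0$ put
\[
w_k(t)=e^{\nu^{1/3}t}A_\sigma(t,k,0),\qquad \cY_k=\sup_{t\le T}w_k|\hat U_k|,\qquad \cY=\|\cY_k\|_{\ell^2_k},\qquad \cZ=\eps+\cY .
\]

\begin{prop}\label{P1}
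There is $c_1>0$ such that, for small $\eps_0$ and $\nu$, the hypothesis $\cZ\le c_1\vk$ implies on $[0,T]$ that
\begin{gather}
\|g\|_{\sigma-3,m+1}\les\cZ,\qquad \|g\|_{\sigma+1,m}\les\cZ\la t\ra^3,\qquad
\big\|[g]_{\sigma-5,k}\big\|_{\ell^2(k\ne0)}\les\cZ e^{-\nu^{1/3}t},\label{gb}\\
\cY\les\eps+\vk^{-1}\cZ\cY .\label{Yb}
\end{gather}
The implicit constants do not depend on $c_1$.
\end{prop}

For $k\ne0$ we have $\la\zeta_t(k,0)\ra\approx|k|\la t\ra$, while $|\hat U_0|\les\|(\rho,j)\|_{L^2}^2$. Hence, under the hypothesis,
\begin{equation}\label{Udec}
|U|_{\sigma-p}\les\cY\la t\ra^{-p}e^{-\nu^{1/3}t}\quad(0\le p\le\sigma),\qquad |E|_{\sigma+1}\les\cY\la t\ra .
\end{equation}
For small $c_1$, \eqref{Yb} gives $\cY\les\eps$. By continuity and Lemma \ref{L:loc}, the solution reaches $t_0$ with $\cZ\les\eps$. This proves \eqref{ED}--\eqref{LD} on $[0,t_0]$.

By \eqref{gb}, at time $t_0$ we have
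\[
\|P_{\ne}F\|_{H^{n+1}_xL^2_v}\les\eps e^{-\nu^{1/3}t_0},\qquad \|\la v\ra^{2n+6}P_{\ne}F\|_{H^{n+1}_xL^2_v}\le\nu^{-C}\eps .
\]
Let $\eps_*=\exp(-\nu^{1/3}t_0/(4n+14))$, which has the form $e^{-c\nu^{-2/3}}$. Interpolation, \eqref{bg}, \eqref{gb} and \eqref{trace} give
\begin{equation}\label{t0}
\begin{gathered}
\|\la v\ra^{2n+5}P_{\ne}F(t_0)\|_{H^{n+1}_xL^2_v}\le\eps\eps_*^2,\qquad \|\la v\ra^{2n+6}P_0F(t_0)\|_{H^1}\le\nu^{-C},\\
|\widehat{P_0F}|_3(t_0,\xi)\les\la\xi\ra^{-4},\qquad |\widehat{P_0F}(t_0,\xi)-\hat f(\tau_0,\xi)|\les\eps_0 .
\end{gathered}
\end{equation}

\begin{prop}\label{P2}
If \eqref{t0} holds and $\eps_0,\nu$ are small, then the solution is global. For $t\ge t_0$,
\begin{gather*}
\|U(t)\|_{H^{n+1}}+\|P_{\ne}F(t)\|_{L^2}\le\eps\eps_*e^{-\nu^{1/3}(t-t_\infty)_+},\\
\|P_0F(t)-e^{\nu(t-t_0)L}P_0F(t_0)\|_{L^2}\le\eps\eps_*e^{-\nu t}.
\end{gather*}
\end{prop}

For some $\delta>0$, the first right side is at most $\eps e^{-2\delta\nu^{1/3}t}$. Since $\nu^{1/3}t\gtrsim t^{2/3}$ for $t\ge t_0$, this gives \eqref{ED} and \eqref{LD}. The second bound, together with \eqref{gap} applied to $P_0F(t_0)-e^{\tau_0L}P_0F_{\rm in}$, gives \eqref{ZM}.

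\section{Density estimates}\label{S:dens}
We first invert the left side of \eqref{Vol}. We then deduce \eqref{Yb} from \eqref{gb}.

\subsection{Slowly varying Volterra equations}
\begin{lem}\label{L:Vol}
Let $I\subset[0,\infty]$ be a compact interval, and let $G\in C(I;L^1(\R_+))$ satisfy
\[
1+\int_0^\infty e^{-zr}G(\tau,r)\,dr\ne0\qquad\text{for }\tau\in I,\ \operatorname{Re}z\ge0 .
\]
If $\nu$ is small, $[\nu t_1,\nu T]\subset I$, and $u$ is bounded on $[t_1,T]$, then
\[
\sup_t|u|\les\sup_t\Big|u(t)+\int_0^{t-t_1}G(\nu t,r)u(t-r)\,dr\Big| .
\]
\end{lem}

\begin{proof}
By the Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, the nonvanishing condition implies that ${\rm Id}+G(\tau)*$ has an inverse ${\rm Id}-\mathcal R(\tau)*$ with $\mathcal R(\tau)\in L^1(\R_+)$. Inversion is continuous in a Banach algebra, so the family $\mathcal R(\tau)$ is compact in $L^1$.

Fix $t$, freeze the kernel at $\nu t$ on all of $[t_1,t]$, and invert. Then $|u(t)|$ is bounded by a constant times the stated right side, plus
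\[
\sup|u|\int_0^{t-t_1}|\mathcal R(\nu t,r)|\,\|G(\nu t)-G(\nu t-\nu r)\|_{L^1}\,dr .
\]
The integral tends to $0$ with $\nu$, uniformly in $t$, because $G$ is uniformly continuous and the tails of $\mathcal R$ are uniformly small.
\end{proof}

\begin{lem}\label{L:lin}
Let $\beta\in C(I)$ be such that each $G_k(\tau,r)=e^{-\beta(\tau)r}r\hat f(\tau,kr)$, $k\ne0$, is as in Lemma \ref{L:Vol}. For every $M_1$ there is $N$ with the following property. Let $w_k>0$ be continuous weights on $[t_1,T]$, put $\varpi_k(t,r)=w_k(t)/w_k(t-r)$, and suppose that for some $N_1\ge N$,
\begin{gather}
\varpi_k(t,r)\,S_k^{1/2}(r)\,|\hat{\bar F}|_3(t-r,kr^\ap)\le M_1\la kr\ra^{-4}\qquad(0\le r\le t-t_1),\label{H1}\\
\|\hat{\bar F}(t)-\hat f(\nu t)\|_{L^\infty}\le1/N\qquad(t\ge t_1),\label{H2}\\
|\varpi_k(t,r)-e^{-\beta(\nu t)r}|\le1/N\qquad(|k|,r\le N,\ t\ge t_1+N_1).\label{H3}
\end{gather}
Then for small $\nu$, all $k\ne0$ and all bounded $V$,
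\[
\sup_tw_k|V|\le C(M_1,N_1)\sup_tw_k|V-\cL_kV| .
\]
\end{lem}

\begin{proof}
Let $u$ be the first component of $w_kV$, and let $\mathcal E=\sup w_k|V-\cL_kV|+\nu\sup w_k|V|$. By \eqref{H1} and the description of $\cL_k$,
\[
\sup w_k|V|\les\mathcal E+\sup|u|,\qquad u(t)+\int_0^{t-t_1}(\varpi_kK_k)(t,r)\,u(t-r)\,dr=O(\mathcal E),
\]
and $|\varpi_kK_k|\le M_1r\la kr\ra^{-4}$. It suffices to show that $\sup|u|\les\mathcal E$.

For $|k|\ge k_0(M_1)$ the kernel has $L^1$ norm at most $\frac12$, and we are done. For the finitely many other $k$, Gronwall's lemma gives $|u|\les\mathcal E$ on $[t_1,t_1+N_1]$. For later $t$, the kernel $\varpi_kK_k(t,\cdot)$ is as close as we wish to $G_k(\nu t,\cdot)$ in $L^1(0,t-t_1)$. To see this, first cut off both tails at a large $r_0$. On $[0,r_0]$ use \eqref{H2} and \eqref{H3} with $N$ large, and the limits $S_k(r)\to1$ and $r^\ap\to r$ as $\nu\to0$. Lemma \ref{L:Vol} now gives $\sup|u|\le C\mathcal E+\frac12\sup|u|$.
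\end{proof}

\subsection{Linear and initial contributions}
We apply Lemma \ref{L:lin} with $I=[0,\tau_0]$, $\beta=0$ and the weights of Section \ref{S:proof}. Let $t'=t-r$ and $\xi_r=kr^\ap$. For every $l$,
\begin{equation}\label{split}
\zeta:=\zeta_t(k,0)=\zeta_1+\zeta_2,\qquad \zeta_1=\zeta_{t'}(l,0),\qquad \zeta_2=\zeta_{t'}(k-l,\xi_r)=(k-l,\eta),
\end{equation}
where $\eta=kt^\ap-l(t')^\ap$. Taking $l=k$ gives $\varpi_k\les e^{\nu^{1/3}r}A_\sigma(t',0,\xi_r)$. So \eqref{H1} follows from \eqref{bg}, \eqref{trace} and \eqref{S3}. Condition \eqref{H2} holds for $\eps_0\le1/N$. By \eqref{Phi}, $|\pr_t\log w_k|\le C_N(\nu^{1/3}+t^{-2/3})$ for $|k|\le N$ and $t\ge1$. This gives \eqref{H3} for large $N_1$.

By \eqref{Ib}, $w_k|\cI_k|\les[g(0)]_{\sigma,k}$, which has $\ell^2$ norm $\les\eps$. The norm defining $\cY$ is an algebra norm by \eqref{sub}, so $Q$ contributes $O(\cY^2)$. Therefore
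\[
\cY\les\eps+\cY^2+\big\|\sup_tw_k|\cN_k|\big\|_{\ell^2(k\ne0)} .
\]
We split \eqref{Nb} according to the sizes of $\zeta_1$ and $\zeta_2$. In both cases we use $S_k^{1/4}(r)e^{\nu^{1/3}r}\les1$.

\subsection{Low-high contributions}
Suppose $\la\zeta_1\ra\le\la\zeta_2\ra$. By \eqref{S3}, $S_k^{1/4}(\la\xi_r\ra+\nu\la\xi_r\ra^2)\les\la\zeta\ra$. This part of $\sup_tw_k|\cN_k|$ is therefore
\[
\les\sum_l\int_0^Te^{\nu^{1/3}t'}A_0(t',l,0)\,|\hat U_l(t')|\,[g(t')]_{\sigma+1,k-l}\,dt' .
\]
By the inequalities of Minkowski and Young, and by \eqref{Udec} and \eqref{gb}, its $\ell^2_k$ norm is
\[
\les\int_0^Te^{\nu^{1/3}t'}|U|_n\|g\|_{\sigma+1,m}\,dt'\les\cY\cZ .
\]

\subsection{High-low contributions}
Suppose $\la\zeta_2\ra\le\la\zeta_1\ra$. Let $y=\la\zeta\ra$ and $\Theta=\Phi(t',y)-\Phi(t,y)\ge0$. By subadditivity and \eqref{gb}, this part of $w_k|\cN_k|$ is
\begin{equation}\label{HL}
\les\cZ\sum_l\cY_l\int_0^tS_k^{1/4}(r)\,e^{-\Theta}\Big({\bf 1}_{l\ne0}\frac{\la\xi_r\ra}{|l|}+\nu\la\xi_r\ra^2\Big)e^{-{\bf 1}_{l\ne k}\nu^{1/3}t'}\la\zeta_2\ra^{5-\sigma}\,dt' .
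\end{equation}
Since $\sigma\ge n+11$, we have $\la\zeta_2\ra^{5-\sigma}\le\la\zeta_2\ra^{-3}\la\eta\ra^{-2}\la k-l\ra^{-n-1}$. Moreover,
\[
\int_0^t\nu\la\xi_r\ra^2S_k^{1/4}\,dr\les1,\qquad \int_0^t|l|\la\eta\ra^{-2}\,dt'\les1 .
\]
We claim that, for $l\ne0$,
\begin{equation}\label{echo}
\la\xi_r\ra\,e^{-\Theta}e^{-{\bf 1}_{l\ne k}\nu^{1/3}t'}\les\vk^{-1}|l|^2\la\zeta_2\ra^3 .
\end{equation}
Granting this, \eqref{HL} is $\les\vk^{-1}\cZ\sum_l\cY_l\la k-l\ra^{-n-1}$, and \eqref{Yb} follows.

To prove \eqref{echo}, note that $e^{-\nu t'}\xi_r=\eta-(k-l)(t')^\ap$ and $t'/2\le(t')^\ap\le t'$.

{\bf Case 1: $l=k$, or $t'\le1$, or $|\eta|\ge(t')^\ap/2$.} Then $\la\xi_r\ra\les\la\zeta_2\ra^2$, which suffices.

{\bf Case 2: $l\ne k$, $t'>1$ and $|\eta|<(t')^\ap/2$.} Then $t'/4\le|\xi_r|\les|k-l|t'$. Since $|\xi_r|\le|k|r$, we get $r\ge t/(5|k|)$. Also $y\approx|k|t$. With $b=R(y)/|k|$, the last bound in \eqref{Phi} yields $\Theta\gtrsim b^2\la b\ra^{-3/2}$. On the other hand, the definition of $R$ gives
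\[
\frac{\vk t'e^{-\nu^{1/3}t'}}{|k|^2}\les\min\Big\{\frac{\vk y}{|k|^3},\ \frac{\vk\nu^{-1/3}}{|k|^2}\Big\}\le b^3+b^2\les e^{\Theta}.
\]
So the left side of \eqref{echo} is $\les\vk^{-1}|k-l||k|^2\les\vk^{-1}|l|^2|k-l|^3$. This proves the claim.

\section{Estimates on the distribution function}\label{S:dist}
We prove \eqref{gb}, using only \eqref{Udec} and $\cZ\le c_1$. Write $\|\cdot\|_\lo=\|\cdot\|_{\sigma-3,m+1}$ and $\|\cdot\|_\hi=\|\cdot\|_{\sigma+1,m}$. For either norm let
\[
\mathcal D=\sum_\alpha\|(1+\Phi)^{1/2}Ag_\alpha\|_{L^2}^2+\nu\|vg\|^2 .
\]
Lemma \ref{L:en} and \eqref{Phi} give
\begin{equation}\label{en}
\frac d{dt}\|g\|^2+\nu\|\nb_vg\|^2+\om\mathcal D\le C(\nu+\om)\|g\|^2+C\nu\|\cC[F]\|^2+2|(E\cdot\nb_vF,g)| .
\end{equation}
We expand $(E\cdot\nb_vg)_\alpha$ by \eqref{dalpha}. Since $\la E\cdot\nb_vAg_\alpha,Ag_\alpha\ra=0$, the first term is a commutator, bounded by \eqref{comm} with $b\les\la t\ra$. The other two terms, and $E\cdot\nb_v\bar F$, are bounded by \eqref{prod} and \eqref{bg}.

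\subsection{The low norm}
By \eqref{Udec}, $\la t\ra|U|_{\sigma-3}\les\cY\om$. Hence
\begin{align*}
|(E\cdot\nb_vF,g)_\lo|&\les\cY\om\,(\mathcal D_\lo+\|g\|_\lo),\\
\|\cC[F]\|_\lo&\les\cY\om\,(1+\|g\|_\lo+\|vg\|_\lo+\|\nb_vg\|_\lo).
\end{align*}
For small $c_1$, \eqref{en} becomes
\[
\frac d{dt}\|g\|_\lo^2+\frac\nu2\|\nb_vg\|_\lo^2\les(\nu+\om)\|g\|_\lo^2+\cY^2\om .
\]
As $\nu T\le1$, we obtain
\begin{equation}\label{low}
\sup_t\|g\|_\lo^2+\nu\int_0^T\|\nb_vg\|_\lo^2\,dt\les\cZ^2 .
\end{equation}

\subsection{The high norm}
The norm $\cY$ does not control $|U|_{\sigma+1}$. Instead, \eqref{UQ}, \eqref{trace} and \eqref{prod} give $|U|_{\sigma+1}\les\|g\|_\hi$. The extra moment in the low norm gives $\|vg\|_{n,m}\les\|g\|_\lo\les1$. Using also $|E|_{\sigma+1}\les\cY\la t\ra$, we find
\begin{align*}
|(E\cdot\nb_vF,g)_\hi|&\les\cY\om\,\mathcal D_\hi+\cY\la t\ra^2\|g\|_\hi,\\
\|\cC[F]\|_\hi&\les\cY\om\,(\|vg\|_\hi+\|\nb_vg\|_\hi)+(1+\|\nb_vg\|_\lo)\|g\|_\hi .
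\end{align*}
Thus
\[
\frac d{dt}\|g\|_\hi^2\les\big(\nu+\om+\nu\|\nb_vg\|_\lo^2\big)\|g\|_\hi^2+\cY\la t\ra^2\|g\|_\hi .
\]
By \eqref{low} and Gronwall's lemma, $\|g\|_\hi\les\cZ\la t\ra^3$.

\subsection{Enhanced dissipation}
By \eqref{dalpha}, $\nu\|\nb_vg\|_{\sigma-4,m}\les\nu\la t\ra\|g\|_\lo\les1$. Hence
\[
\|J\|_{\sigma-4,m}\les|U|_{\sigma-4}\les\cY\la t\ra^{-4}e^{-\nu^{1/3}t}.
\]
The multiplier decreases along characteristics. So for $k\ne0$, \eqref{D1} and \eqref{S3} give
\[
e^{\nu^{1/3}t}[g(t)]_{\sigma-5,k}\les[g(0)]_{\sigma-5,k}+\int_0^te^{\nu^{1/3}t'}\la t'\ra\,[J(t')]_{\sigma-4,k}\,dt' .
\]
By \eqref{trace}, the right side has $\ell^2$ norm $\les\cZ$. This completes the proof of Proposition \ref{P1}.

\section{Estimates on the collisional time scale}\label{S:late}
We prove Proposition \ref{P2}. Now take $t_1=t_0$, $\bar F=e^{\nu(t-t_0)L}P_0F(t_0)$ and $g=F-\bar F$. Set
\[
w(t)=\exp\Big(-\int_0^t\beta(\nu t')\,dt'\Big),\qquad \tilde w(t)=e^{\nu^{1/3}(t-t_\infty)_+}.
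\]
By Lemma \ref{L:beta}, $w\ge1$, and for each fixed $K$,
\begin{equation}\label{ww}
e^{2\nu t}\les\tilde w(t)\le C_Ke^{-K\nu t}w(t).
\end{equation}
The bootstrap hypothesis is
\[
\cY':=\Big\|\la k\ra^{n+1}\sup_{t_0\le t\le T}w|\hat U_k|\Big\|_{\ell^2_k}\le\eps_* .
\]
It holds for $T$ near $t_0$ by \eqref{t0}. By \eqref{ww}, it implies the continuation condition of Lemma \ref{L:loc}.

\subsection{The distribution function}
We use polynomial weights that decrease with the number of derivatives:
\[
\tn\phi^2=\sum_{|\alpha|\le n+1}\|\la v\ra^{2n+5-|\alpha|}\pr_x^\alpha\phi\|_{L^2}^2 .
\]
Integration by parts gives $\la L\phi,\la v\ra^{2p}\phi\ra\le-\|\la v\ra^p\nb_v\phi\|_{L^2}^2+C\|\la v\ra^p\phi\|_{L^2}^2$. In particular,
\[
B(t):=\|\la v\ra^{2n+6}\bar F\|_{H^1}\le\nu^{-C}e^{C\nu t}.
\]
Apply $\pr_x^\alpha$ to \eqref{eqg} and test with the corresponding weight. The term $\nu\rho\nb_v\cdot(v\pr_x^\alpha g)$ contributes $O(\nu)\tn g^2$ after integration by parts. In the rest of $\pr^\alpha_x(\rho vg)$, a derivative falls on $\rho$. There $g$ has a spare moment, and $\nb_x\rho\in H^n$ is a multiplier on $H^{|\alpha|-1}_x$. The other terms in $J$ lose no moment of $g$. Moving $\nb_v$ onto the test function in all these remaining terms, we get
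\[
\frac d{dt}\tn g^2+\nu\tn{\nb_vg}^2\le C\nu\tn g^2+C\nu^{-1}\|U\|_{H^{n+1}}^2\big(\tn g^2+\tn{\nb_vg}^2+B^2\big).
\]
Since $\eps_*$ is smaller than every power of $\nu$, it follows that $\tn{g(t)}^2+\int_{t_0}^t\tn{\nb_vg}^2\le e^{C\nu t}$. Next,
\[
\mathcal J:=\|\la v\ra^{n+3}J\|_{H^{n+1}_xL^2_v}\les\cY'w^{-1}\big(\tn g+\tn{\nb_vg}+B\big).
\]
So \eqref{ww} with $K$ large gives
\begin{equation}\label{Jb}
\|\tilde w\mathcal J\|_{L^2(t_0,T)}\le\nu^{-C}\cY' .
\end{equation}
Let $H_k=\sup_{t,\xi}|\hat g|_3(t,k,\xi)$. Then \eqref{D1}, \eqref{D2} and \eqref{Jb} yield a bound that does not grow in time:
\begin{equation}\label{Hb}
\|\la k\ra^{n+1}H_k\|_{\ell^2_k}\le\nu^{-C}\eps_* .
\end{equation}

\subsection{The moments}
We apply Lemma \ref{L:lin} with $I=[\tau_0,\infty]$ and $w_k=w$. Then $\varpi_k\le e^{\ell r}$ with $\ell=\max|\beta|$. Conditions \eqref{H2} and \eqref{H3} follow from \eqref{t0} and the uniform continuity of $\beta$.

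By \eqref{t0} and \eqref{flow}, $|\hat{\bar F}|_3\les\la\xi\ra^{-4}$ for $t\ge t_0$, and $|\hat{\bar F}|_3\les e^{-c|\xi|^2}$ for $t\ge2t_0$. We check \eqref{H1} in three cases.
\begin{itemize}
\item If $r\ge t_0$, then $S_k\le e^{-c|k|^2r/\nu}$ by \eqref{S2}, which dominates $e^{\ell r}\la kr\ra^4$.
\item If $r\le t_0$ and $t\le3t_0$, then $\varpi_k=1$ and $r^\ap\approx r$.
\item If $r\le t_0$ and $t\ge3t_0$, then $t-r\ge2t_0$, and the Gaussian bound dominates $e^{\ell r}$.
\end{itemize}

By \eqref{S3} and \eqref{S1}, $e^{\ell r}S_k^{1/4}\le e^{C\nu^{-1/2}}$ and $\int\la\xi_r\ra^2S_k^{1/4}dr\les\nu^{-1}$. So \eqref{Nb} gives
\[
\sup_tw|\cN_k|\le e^{C\nu^{-1/2}}\sum_lH_{k-l}\sup_tw|\hat U_l| .
\]
Using \eqref{Vol}, \eqref{Ib}, \eqref{t0} and \eqref{Hb}, we obtain
\[
\cY'\le e^{C\nu^{-1/2}}\big(\eps\eps_*^2+\eps_*\cY'\big).
\]
As $\eps_*=e^{-c\nu^{-2/3}}$, this implies $\cY'\le\eps\eps_*^{3/2}$ for small $\nu$. The bootstrap closes and the solution is global. The bound on $U$ follows from \eqref{ww}.

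\subsection{Decay of the nonzero modes and of the zero mode}
For $k\ne0$, take the $L^2_\xi$ norm in \eqref{D1} and \eqref{D2}. The change of variable $\xi\mapsto\xi_r$ costs $e^{n\nu r}$, and $\tilde w(t)\le e^{\nu^{1/3}r}\tilde w(t-r)$. Both factors are absorbed by \eqref{S3}. By \eqref{Jb},
\[
\tilde w(t)\|P_{\ne}g(t)\|_{L^2}\les\eps\eps_*^2+\nu^{-C}\cY' .
\]

For $k=0$ we have $P_0g(t_0)=0$. On $r\le1/\nu$ we use \eqref{D2} in the same way. On $r\ge1/\nu$ we use $S_0^{1/2}(|\xi_r|+e^{-\nu r})\les e^{-\nu r}\la\xi\ra e^{-|\xi|^2/5}$ and $|\hat J|_3\les\mathcal J$. Therefore
\[
e^{\nu t}\|P_0g(t)\|_{L^2}\les\nu^{-1/2}\|e^{\nu t}\mathcal J\|_{L^2_t}+\|e^{\nu t}\mathcal J\|_{L^1_t}\le\nu^{-C}\cY' ,
\]
by \eqref{ww} and \eqref{Jb}. This proves Proposition \ref{P2}.

\section{Polynomial tails in one dimension}\label{S:1d}
Let $n=1$. In this section all norms are taken with $a\equiv0$. By \eqref{2R}, the hypotheses hold for the multiplier $e^{2R}$. For fixed $\nu$ this is a Sobolev norm, so we can approximate $F_{\rm in}$ in it by $C_c^\infty$ data. We restore \eqref{norm} by a constant factor and an affine change of $v$. Lemma \ref{L:loc} applies to these data, and its continuation condition does not involve the size of the Gaussian norm. It is therefore enough to prove estimates that are uniform in the approximation.

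\subsection{Change of variable}
We have $\pr_xE=\rho$ and, since $j$ has mean zero, $\pr_tE=-j$. Define $\tilde F(t,x,v)=F(t,x,v-\nu E(t,x))$. The chain rule gives
\begin{equation}\label{tilde}
(\pr_t+v\pr_x-\nu L)\tilde F=-(1+\nu^2)E\pr_v\tilde F+\nu q\pr_v^2\tilde F+\nu\pr_x(E\tilde F).
\end{equation}
No coefficient on the right grows with $v$. The fluctuations of $\tilde F$ are $\tilde U=(\rho,\ j+\nu E\varrho,\ q)$, and $j+\nu E\varrho$ has mean zero. Thus \eqref{UQ} holds for $\tilde U$ and $\tilde F$, with a remainder $Q$ that is again quadratic in $\tilde U$. Let $\bar F=e^{\nu tL}P_0F_{\rm in}$ and $g=\tilde F-\bar F$.

To estimate $g(0)$, let $\phi(\varsigma)=F_{\rm in}(x,v-\varsigma\nu E(0))-P_0F_{\rm in}$ for $0\le\varsigma\le1$. Then
\[
\pr_\varsigma\phi+\nu E(0)\pr_v\phi=-\nu E(0)\pr_vP_0F_{\rm in}.
\]
Use Lemma \ref{L:A} with $\Psi=(2-\varsigma)R$, $\zeta=(k,\xi)$, $p=\sigma+1$, and $m+1$ moments. It gives
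\[
\frac d{d\varsigma}\|\phi\|^2+2\|R^{1/2}\phi\|^2\les\nu\eps\big(\|(1+R)^{1/2}\phi\|^2+\|\phi\|\big),
\]
where the factors involving $R$ multiply the symbol $A$. Hence $\|g(0)\|_{\sigma+1,m+1}\les\eps$.

\subsection{The bootstrap}
Proposition \ref{P1} holds for $g$ and $\tilde U$. Its proof did not use $P_0g(0)=0$. The term $\nu\om\|vg\|^2$ was used only for $\rho vg$ and $aEvg$, and both are now absent. The factor $1+\nu^2$ is harmless. The new term $\nu\pr_x(E\tilde F)$ enters in three places.
\begin{enumerate}
\item In \eqref{Nb} it adds $\nu|k||\hat E_l|$ to the bracket. In $\cL_k$ this is at most $\nu|\hat\rho_k|$, like the other collision terms. In the low-high part, $\nu|k|\le\la\zeta\ra$ as required. In the high-low part it is $\les\nu\la k-l\ra|\hat\rho_l|$. This is bounded as the collision term in \eqref{HL} was, using the spare factor $\la\zeta_2\ra^{-3}$.
\item In \eqref{en} it adds $\nu(\rho\tilde F,g)+\nu(E\pr_xg,g)$. The function $\rho\tilde F$ obeys the bounds stated for $\cC[F]$, without $\|vg\|$. The second term is $O(\nu\|\rho\|_{L^\infty}\|g\|^2)$ plus a commutator. By \eqref{comm} with $b=1$, the commutator obeys the bounds stated for $(E\cdot\nb_vF,g)$.
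\item In the enhanced dissipation estimate it adds a source of size $\|\pr_x(E\tilde F)\|_{\sigma-5,m}\les|E|_{\sigma-4}$, which is covered by \eqref{Udec}.
\end{enumerate}
So $\cZ\les\eps$ on $[0,t_0]$.

To return to $F$, write $F-\tilde F=\nu E\int_0^1\pr_v\tilde F(t,x,v+\varsigma\nu E)\,d\varsigma$. Since $\|\la v\ra^9\tilde F\|_{H^5_{x,v}}\les\la t\ra^5$ and $\sigma\ge12$, \eqref{Udec} gives
\[
\|\la v\ra^9(F-\tilde F)\|_{H^4_{x,v}}\les\la t\ra^5\|\rho\|_{H^4}\les\eps e^{-\nu^{1/3}t}.
\]
This yields \eqref{ED}--\eqref{LD} on $[0,t_0]$. It also yields \eqref{t0}, because $2n+6\le m+1=9$. Section \ref{S:late} used only polynomial weights, so it applies unchanged.

On bounded time intervals, $\la v\ra^4F$ is bounded in $L^\infty_tH^2_xL^2_v$, uniformly in the approximation. By the equation, the moments are precompact in $C_{t,x}$. A weak limit therefore solves \eqref{VPFP} and satisfies the same estimates. This completes the proof of Theorem \ref{T1}.

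\section{Instability caused by collisions}\label{S:inst}
\subsection{The data and the proof of Theorem \ref{T2}(i)}
For $k\ne0$ and small $\eps$ let
\begin{equation}\label{data}
F_{\rm in}=b^nf_*\big(bv+\eps k\cos(k\cdot x)\big),\qquad b^2=1+\frac{\eps^2|k|^2}{2n}.
\end{equation}
Then $F_{\rm in}\ge0$ and \eqref{norm} holds. Since $f_*$ is of Gaussian type,
\[
F_{\rm in}=f_*+\eps g^1+O_{\cG}(\eps^2),\qquad g^1=\cos(k\cdot x)\,k\cdot\nb f_* .
\]
Take $\bar F=f(\nu t)$ and $g=F-\bar F$. Then $|\hat{\bar F}|_3\les e^{-c|\xi|^2}$ for all $t\ge0$.

We use the norm \eqref{Anorm} with the multiplier $A=\la l,\kappa\xi\ra^{n+2}$, where $l$ is the spatial frequency and $0<\kappa\le1$. Then $\dot A\les(\kappa+\nu)A$ and $\|U\|_{H^{n+2}}\les\|g\|$. For bounded $\nu t$, Lemma \ref{L:A} with $\Psi=0$ gives
\begin{gather*}
\|\cC[F]\|\les\|g\|\,(1+\|g\|+\|vg\|+\|\nb_vg\|),\\
|(E\cdot\nb_vF,g)|\les\|\rho\|_{H^{n+1}}\big(1+\kappa^{-1}\|g\|+\nu\|vg\|\big)\|g\| .
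\end{gather*}
As long as $\|g\|^2\le c\om$, the solution continues and Lemma \ref{L:en} gives
\begin{equation}\label{en3}
\frac d{dt}\|g\|\le C\big(\kappa+\nu+\kappa^{-1}\|g\|\big)\|g\|+C\|\rho\|_{H^{n+1}},
\end{equation}
with $C$ independent of $\kappa$.

To prove (i), take $\eps=\nu$, $\kappa=1$ and $\om=(1+t)^{-2}$. On each fixed time interval, \eqref{en3} gives $\|g\|=O(\eps)$, so $\cN_k$ and $Q$ are $O(\eps^2)$. Put $c_k=i|k|^2/2$ and $G(r)=r\hat f_*(kr)$. By \eqref{Vol}, $\hat\rho_k/\eps$ converges locally uniformly, as $\nu\to0$, to the solution of $u+G*u=c_kG$. If \eqref{LD} holds, then $u\in L^1$. Taking Laplace transforms,
\[
\Big(c_k-\int_0^\infty e^{-zt}u\,dt\Big)D_k(0,z)=c_k\qquad(\operatorname{Re}z\ge0).
\]
This proves \eqref{P}.

\subsection{Following the leading root}
Assume the hypotheses of (ii), and take $k=k_*$ in \eqref{data}. Choose $c_*\in(0,1)$ with $\int_0^{\tau_1}\Lambda>2c_*\tau_1$. Let $\tau_*\in(0,\tau_1]$ maximize $\int_0^\tau\Lambda-2c_*\tau$. Then $\Lambda(\tau_*)\ge2c_*$. With $T=\tau_*/\nu$ and a small constant $\eps_1$, we have
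\begin{equation}\label{alpha}
\alpha(t):=\eps_1\exp\Big(-\int_t^T\Lambda(\nu t')\,dt'\Big)\le\eps_1e^{-2c_*(T-t)}\qquad(0\le t\le T).
\end{equation}
We set $\eps=\alpha(0)\le e^{-2c_*\tau_*/\nu}$. Let $U^1$ solve \eqref{Vol} with datum $\eps g^1$ and with $\cN=Q=0$. It has only the modes $\pm k_*$.

\begin{lem}\label{L:track}
For small $\nu$, $|\hat U^1_{k_*}|\les\alpha$ on $[0,T]$ and $|\hat\rho^1_{k_*}(T)|\gtrsim\eps_1$.
\end{lem}

\begin{proof}
The root $z_*$ is smooth, because it is simple. Let $V=\eps^{-1}\exp(-\int_0^tz_*(\nu t')dt')\,\hat U^1_{k_*}$, and let $u$ be its first component. Put $G(\tau,r)=e^{-z_*(\tau)r}r\hat f(\tau,k_*r)$, so that $\int_0^\infty G\,dr=-1$. By compactness, there is $d\in(0,1)$ such that $z_*$ is the only zero of $D_{k_*}$ in $\operatorname{Re}z\ge\Lambda-d$, for all $\tau\le\tau_*$. Write $\phi^\sharp(t)=\sup_{t'\le t}e^{-d(t-t')}|\phi(t')|$.

All kernels have Gaussian decay in $r$. Moreover $S_{k_*}(r)=1+O(\nu r^3)$ and $r^\ap=r+O(\nu r^2)$, and the dependence on $\tau$ is smooth. Hence $V^\sharp\les e^{-dt}+u^\sharp$ and
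\begin{equation}\label{ueq}
u(t)+\int_0^tG(\nu t,r)u(t-r)\,dr=c_{k_*}G(0,t)+O(\nu)\big(e^{-dt}+u^\sharp(t)\big).
\end{equation}
To remove the zero of the symbol, write $u=W'+W$ with $W(0)=0$. The left side of \eqref{ueq} equals
\[
W'(t)+\int_0^t\tilde G(\nu t,r)W'(t-r)\,dr,\qquad \tilde G(\tau,r)=G(\tau,r)-\int_r^\infty G(\tau,r')\,dr' .
\]
The new symbol is $(1+z^{-1})D_{k_*}(\tau,z_*+z)$, which has no zero in $\operatorname{Re}z\ge-d$. Apply Lemma \ref{L:Vol} to $e^{dt}W'$, with kernel $e^{dr}\tilde G$. After absorbing $\nu(W')^\sharp$, we get
\begin{equation}\label{Wp}
|W'(t)|\les e^{-dt}+\nu W^\sharp(t).
\end{equation}
Since $\nu T=\tau_*$, Gronwall's lemma gives $|W|\les1$, and then $|W'|\les e^{-dt}+\nu$. This proves the upper bound.

It also follows that $W^\sharp\le|W|+C(\nu+e^{-dt})$. Insert this into \eqref{Wp} and integrate backward from $T$. For every $t'\le T$,
\[
|W(t')|\les|W(T)|+\nu+e^{-dt'} .
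\]
As $\nu\to0$, $W$ converges locally uniformly to the function $W_0$ defined by
\[
W_0'+\tilde G(0)*W_0'=c_{k_*}G(0),\qquad W_0(0)=0 .
\]
Integrating over $\R_+$ gives $W_0(\infty)=-c_{k_*}/\pr_zD_{k_*}(0,z_*(0))\ne0$. Fix $t'$ large and then take $\nu$ small. We obtain $|W(T)|\gtrsim1$, and so $|u(T)|\gtrsim1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(ii)}
Let $\om=c_*e^{-2c_*|T-t|}$. Let $C_1\ge1$ be a constant bounding $\|\la l\ra^{n+1}\sup_t|\hat U^1_l|/\alpha\|_{\ell^2}$. On a subinterval $[0,T']$ we assume
\begin{equation}\label{bs3}
\big\|\la l\ra^{n+1}\sup_t|\hat U_l|/\alpha\big\|_{\ell^2}\le2C_1,\qquad \|g(t)\|\le\eps_1^{1/2}e^{-2c_*(T-t)}.
\end{equation}
Fix $\kappa$, and then $\eps_1$ and $\nu$, so small that the coefficient of $\|g\|$ in \eqref{en3} is at most $c_*$. By \eqref{alpha},
\begin{equation}\label{g3}
\|g(t)\|\les\eps_1e^{-2c_*(T-t)} .
\end{equation}

Now let $k\ne0$ be any mode. By \eqref{S2}, $\nu\la\xi_r\ra^2S_k^{1/4}\les\min(|k|,\la\xi_r\ra^2)$ for $r\le T$. In \eqref{Nb}, use the first bound when $|l|\le|k-l|$ and the second otherwise. With \eqref{bs3} and \eqref{trace}, this gives
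\[
\la k\ra^{n+1}|\cN_k(t)|\les\int_0^tS_k^{1/4}(t-t')\,\alpha(t')\,h_k(t')\,dt',\qquad \|h_k(t')\|_{\ell^2_k}\les\|g(t')\| .
\]
We claim that
\begin{equation}\label{mem}
S_k^{1/4}(t-t')\,\alpha(t')\les\alpha(t)\,e^{c_*(T-t)} .
\end{equation}
Choose $d'>0$ with $\Lambda>0$ on $[\tau_*-2d',\tau_*]$. If $\nu(T-t)\ge d'$, the left side is at most $e^{C\nu^{-1/2}}\alpha(t)$ by \eqref{S3}, while $e^{c_*(T-t)}\ge e^{c_*d'/\nu}$. If $\nu(t-t')\ge d'$, we use $S_k\le e^{-c(t-t')/\nu}$. In the remaining case, $\alpha(t')\le\alpha(t)$. This proves \eqref{mem}.

Let $w=e^{c_*(T-t)/2}/\alpha$. By \eqref{mem} and \eqref{g3},
\[
\big\|\la k\ra^{n+1}\sup_tw|\cN_k|\big\|_{\ell^2}\les\int_0^{T'}e^{\frac32c_*(T-t')}\|g(t')\|\,dt'\les\eps_1 .
\]
In the same norm, $Q$ contributes $\les\sup w\alpha^2\le\eps_1$. The $O(\eps^2)$ part of the data contributes at most $e^{C\nu^{-1/2}}e^{c_*T/2}\eps\le\eps_1$.

Lemma \ref{L:lin} applies to $w$ with $I=[0,\tau_*]$ and $\beta=\Lambda+c_*/2$, by the Gaussian decay of $\hat{\bar F}$. It gives
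\[
\big\|\la k\ra^{n+1}\sup_tw\,|\hat U_k-\hat U^1_k|\big\|_{\ell^2}\les\eps_1 .
\]
Since $w\ge1/\alpha$, this and \eqref{g3} improve \eqref{bs3} when $\eps_1$ is small. So the solution reaches $T$. By Lemma \ref{L:track},
\[
|\hat\rho_{k_*}(T)|\ge c\eps_1-C\eps_1^2 .
\]
Fixing $\eps_1$ small, independently of $\nu$, completes the proof.

\subsection{Proof of Theorem \ref{T3}}
We add two narrow beams to a Maxwellian, in the spirit of \cite{LinZeng}. Let $\hat\psi(r)=\cos r\,e^{-br^2/2}$. Rotating the contour shows that, as $b\to0$,
\[
p_1:=-\int_0^\infty r\hat\psi\,dr\to1,\qquad p_3:=\int_0^\infty r^3\hat\psi\,dr\to6 .
\]
Fix $b<1$ with $p_1,p_3>0$. Since $(\log\psi)'=(\tanh(v/b)-v)/b$, the density $\psi$ has exactly three critical points. They are nondegenerate and lie in $(-1,1)$.

For $0\le h\le3/p_1$ and small $d>0$, define profiles $f^h$ by
\[
\hat f^h(\xi)=\hat\phi(\xi_1)\,e^{-|\xi'|^2/2},\qquad \hat\phi(r)=(1-hd^2)e^{-\theta r^2/2}+hd^2\hat\psi(dr),
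\]
where $\xi=(\xi_1,\xi')$ and $\theta=1+O(d^2)$ gives $\phi$ variance one.

\emph{Stability.} If $k'\ne0$, the dispersion function of $f^h$ differs from that of $\mu$ by $O(d^2)$ in $\operatorname{Re}z\ge0$. If $k'=0$, the difference is $O(h+d^2)$. So we need only consider $k'=0$ and $h\ge h_0$, for a fixed $h_0>0$.

In this case $\phi'(dy)=h\psi'(y)+O(d)$ in $C^1([-1,1])$, and $v\phi'<0$ for $|v|\ge d$. Thus the critical points of $\phi$ are two global maxima and a nondegenerate minimum at $0$. In the notation of Remark \ref{R:Pen},
\[
\mathcal P(0)=-\int_0^\infty r\hat\phi\,dr=hp_1-\frac{1-hd^2}\theta .
\]
For small $d$ this increases with $h$, and it equals $1$ at some $h_d=2/p_1+O(d^2)$. By Penrose's criterion, $f^h$ satisfies \eqref{P} for $h<h_d$. For $h=h_d$, Hurwitz's theorem excludes zeros with $\operatorname{Re}z>0$. The only imaginary zero is $z=0$, for $k=\pm e_1$.

\emph{Proof of (a).} Let $h=h_d$. The flow \eqref{flow} of a Gaussian mixture extends to small negative $\tau$, and $\pr_\tau\hat\phi=-r^2\hat\phi-r\hat\phi'$. At $(\tau,z)=(0,0)$, for small $d$,
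\begin{align*}
\pr_zD_{e_1}&=-\int_0^\infty r^2\hat\phi\,dr=\pi\phi''(0)>0,\\
\pr_\tau D_{e_1}&=\int_0^\infty(2r-r^3)\hat\phi\,dr=-h_dp_3d^{-2}+O(1)<0 .
\end{align*}
Fix such a $d$. Near $\tau=0$ there is a simple zero $z_*(\tau)=c\tau+O(\tau^2)$ with $c>0$. All other zeros, for all $k$, stay a fixed distance to the left of the imaginary axis. So for small $\tau'>0$, the profile $f_*=e^{-\tau'L}f^{h_d}$ satisfies \eqref{P}. It satisfies the assumptions of Theorem \ref{T2}(ii) with $\tau_1=3\tau'$, because
\[
\int_{-\tau'}^{2\tau'}\operatorname{Re}z_*\,d\tau=\tfrac32c\,\tau'^2+O(\tau'^3)>0 .
\]

\emph{Proof of (b).} Let $\Lambda_h$ be the leading rate of $f^h$. As in Lemma \ref{L:beta}, it is jointly continuous on $[0,h_d]\times[0,\infty]$. So the set
\[
\mathcal S=\{h\in[0,h_d]:\ \sup_\tau\Lambda_h(\tau)>0\}
\]
is relatively open. It contains $h_d$ but not $0$. Hence $h_*=\inf\mathcal S$ satisfies $h_*<h_d$ and $h_*\notin\mathcal S$.

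Thus $\Lambda_{h_*}\le0$ and $\Lambda_{h_*}(0)<0$, so $f^{h_*}$ is admissible. Let $\beta$ be given by Lemma \ref{L:beta} for this profile. For $h$ near $h_*$, \eqref{P} holds and $\Lambda_h<\beta$ on $[0,\infty]$. So $f^h$ is admissible. Taking such an $h$ in $\mathcal S$ finishes the proof.

\appendix
\section{Elementary inequalities}
\begin{lem}\label{L:A}
Let $\zeta(k,\xi)$ be linear, with first component $k$. Let $0\le y\Psi'(y)\le\Psi(y)$ for $y\ge1$. Put $A_p=\la\zeta\ra^pe^{\Psi(\la\zeta\ra)}$ and $|u|_p=\|A_p(k,0)\hat u_k\|_{\ell^2}$. Then, for $u=u(x)$ and $p\ge0$,
\begin{equation}\label{prod}
\|A_p(u\phi)\|_{L^2}\les|u|_p\|A_n\phi\|_{L^2}+|u|_n\|A_p\phi\|_{L^2}.
\end{equation}
If $\pr$ is a derivative whose symbol is bounded by $b\la\zeta\ra$, then
\begin{equation}\label{comm}
|\la[A_p,u]\pr\phi,A_p\phi\ra|\les b|u|_{n+1}\|(1+\Psi)^{1/2}A_p\phi\|_{L^2}^2+b|u|_p\|A_{n+1}\phi\|_{L^2}\|A_p\phi\|_{L^2}.
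\end{equation}
Finally, every norm \eqref{Anorm} with $m\ge n+3$ satisfies
\begin{equation}\label{trace}
\big\|\sup_\xi A|\hat\phi|_3\big\|_{\ell^2_k}\les\|\phi\|_{A,m}.
\end{equation}
\end{lem}

\begin{proof}
The function $\Psi$ is nondecreasing and $\Psi/y$ is nonincreasing, so $\Psi$ is subadditive. Viewing $A_p$ as a function of $\zeta$, we get
\begin{equation}\label{sub}
A_p(\zeta_1+\zeta_2)\les A_p(\zeta_1)A_0(\zeta_2)+A_0(\zeta_1)A_p(\zeta_2).
\end{equation}
Young's inequality and $\la k\ra^{-n}\in\ell^2$ give \eqref{prod}.

For \eqref{comm} we bound $\la\zeta_2\ra|A_p(\zeta_1+\zeta_2)-A_p(\zeta_2)|$. If $|\zeta_1|\ge\la\zeta_2\ra/2$, it is $\les A_p(\zeta_1)A_1(\zeta_2)$. Otherwise $\Psi(\la\zeta_1+\zeta_2\ra)\approx\Psi(\la\zeta_2\ra)$, and the mean value theorem gives the bound $A_1(\zeta_1)(1+\Psi(\la\zeta_2\ra))A_p(\zeta_2)$. Young's inequality applies again.

For \eqref{trace}, note that $A(k,\xi)\le e^{C|\xi-\xi'|}A(k,\xi')$. Multiplication by $e^{-a|v|^2}$ is convolution in $\xi$ with a Gaussian of variance $2a\le1$. Hence $\sum_{|\alpha|\le m}\|A\pr_\xi^\alpha\hat\phi\|_{\ell^2L^2}\les\|\phi\|_{A,m}$. Now use Sobolev embedding on unit balls in $\xi$, on which $A$ is comparable to a constant.
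\end{proof}

\section{Properties of $S$}
The next lemma extends bounds from \cite{Bed} to $\xi\ne0$.

\begin{lem}
Fix $p,\ell>0$. For all $k$ and $|\alpha|\le3$,
\begin{gather}
|\pr_\xi^\alpha S_k|\les S_k^{1/2},\qquad \int_0^\infty\nu|\xi_r|^2S_k^p\,dr\le\frac1p,\label{S1}\\
S_k(r,\xi)\le\exp\big(-c|k|^2\min\{\nu r^3,\ r/\nu\}\big).\label{S2}
\end{gather}
For $k\ne0$ and small $\nu$,
\begin{equation}\label{S3}
S_k^p\les e^{-3\nu^{1/3}r},\qquad e^{\ell r}S_k^p\le e^{C\nu^{-1/2}},\qquad {\bf 1}_{\nu r\le1}\,\nu|kr|^2S_k^p\les(\nu|k|^2)^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
The function $h=-\log S_k$ is quadratic in $\xi$. We have $|\nb^2_\xi h|\les1$, $\pr_rh=\nu|\xi_r|^2$, and $|\nb_\xi h|^2\le2h$ by Cauchy-Schwarz. This gives \eqref{S1}.

Next, $\xi_r=\xi+r^\ap(k-\nu\xi)$. For $\nu r\le1$,
\[
\frac h\nu\ge\int_0^{r^\ap}|\xi+y(k-\nu\xi)|^2\,dy\gtrsim r|\xi|^2+r^3|k-\nu\xi|^2\gtrsim r^3|k|^2 .
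\]
For larger $r$, apply this on successive intervals of length $1/\nu$, using $S_k(r+r',\xi)=S_k(r,\xi)S_k(r',\xi_r)$. This proves \eqref{S2}. Then \eqref{S3} follows by maximizing in $r$; for example, $\ell r-c\nu r^3\le C\nu^{-1/2}$.
\end{proof}

\end{document}
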